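\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fu}{F^{\times}}
\newcommand{\Wfd}{W_{F,d}}
\newcommand{\Wfda}{\Wfd(a)}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\Zq}{\Z/(q-1)\Z}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{step}{Step}

\title[Three-Valued Weil Sums]{A Short Proof for a Three-Valued Family of Weil Sums of Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the field of order $3^n$ with $n>1$ odd, let $\psi$ be its canonical additive character, and let $d=3^r+2$ with $4r\equiv 1\pmod n$.
Katz and Langevin proved that the Weil sum $\sum_{x\in F}\psi(x^d-ax)$ takes exactly the values $0$ and $\pm 3^{(n+1)/2}$, as Dobbertin, Helleseth, Kumar, and Martinsen had conjectured.
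We give a short proof of this theorem, including the frequencies of the values.
The main difficulty is an inequality for sums of ternary digits, which was previously established by computer or by a long case analysis.
We obtain it by adding adjacent terms of a periodic sequence and following a single invariant.
The only substantial result that we quote is Stickelberger's theorem on Gauss sums.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F$ be a finite field of order $q$ with canonical additive character $\psi$, and let $d$ be a positive integer coprime to $q-1$.
This paper concerns the Weil sum
\[
\Wfda=\sum_{x\in F}\psi(x^d-ax) \qquad (a\in F).
\]
Its values govern the cross-correlation of maximal linear sequences, the nonlinearity of power permutations, and the weights of certain cyclic codes; see the surveys \cite{HL,Katz}.
Since $x\mapsto x^d$ permutes $F$, we have $\Wfd(0)=0$.
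Helleseth \cite[Theorem 4.1]{Helleseth} showed that at least three values occur on $\Fu$, unless $d$ is congruent modulo $q-1$ to a power of the characteristic.
When exactly three occur, $\Wfd$ is called {\it three-valued}.

Few infinite families of three-valued sums are known.
The following one was conjectured in 2001 by Dobbertin, Helleseth, Kumar, and Martinsen \cite[Conjecture B]{DHKM} and established by Katz and Langevin \cite{KL}.

\begin{theorem}[Katz-Langevin, 2015]\label{thm:main}
Let $n>1$ be odd, let $F$ have order $q=3^n$, and let $d=3^r+2$, where $r$ is a positive integer with $4r\equiv 1\pmod n$.
Then $\Wfd$ is three-valued, and
\[
\Wfda=\begin{cases}
0 & \text{for $q-q/3-1$ elements $a\in\Fu$,}\\
+\sqrt{3q} & \text{for $(q+\sqrt{3q})/6$ elements $a\in\Fu$,}\\
-\sqrt{3q} & \text{for $(q-\sqrt{3q})/6$ elements $a\in\Fu$.}
\end{cases}
\]
\end{theorem}

These hypotheses are in force from now on.
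They imply $\gcd(r,n)=1$ and, as observed in \cite{KL}, also $\gcd(d,q-1)=1$.\footnote{Modulo a prime dividing both $d$ and $q-1$ we would have $3\equiv 3^{4r}\equiv(-2)^4$, so the prime would be $13$. But the powers of $3$ modulo $13$ are $1$, $3$, and $9$, none of which is $-2$.}

Most of the work in \cite{KL} goes into an inequality for sums of ternary digits, which is proved there twice.
One proof uses a computer to exclude cycles of negative cost from a graph with $729$ vertices.
The other has nineteen steps: it constrains an extremal digit string by five ``surgeries,'' sorts its positions into nine ``motifs,'' assembles these into ten ``sequences,'' and eliminates eight of the ten.
We know of no other proof, and the review \cite{HL} cites only \cite{KL} for the proof of the conjecture.

Our main contribution is a direct proof of this inequality, in Lemma \ref{lem:key}.
It makes no extremal choice, modifies no digits, and needs no classification of digit patterns or upper bound on carries.
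We also shorten the other ingredient, the calculation of the fourth power moment.
The framework is not ours.
The plan of combining the fourth moment with divisibility is due to \cite{DHKM} and was carried out in \cite{KL}.
The use of cyclic carries in such problems goes back to Hollmann and Xiang \cite{HX}, and the idea of reading the digits in steps of $r$ comes from \cite{KL}.

Section \ref{sec:method} reduces Theorem \ref{thm:main} to a moment formula and a divisibility statement.
The moment formula is proved in Section \ref{sec:moment}.
Section \ref{sec:general} turns the divisibility statement into an inequality for periodic sequences, and Section \ref{sec:direct} proves that inequality.

\section{Method of Proof}\label{sec:method}

Orthogonality of additive characters and $\Wfd(0)=0$ give, for $k\geq 1$,
\begin{equation}\label{eq:moments}
\sum_{a\in\Fu}\Wfda^k=q\sum_{\substack{t_1,\ldots,t_k\in F\\ t_1+\cdots+t_k=0}}\psi(t_1^d+\cdots+t_k^d).
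\end{equation}
This equals $q$ for $k=1$, and it equals $q^2$ for $k=2$ because $d$ is odd.
We shall prove two further facts.

\begin{proposition}\label{prop:moment}
We have $\sum_{a\in\Fu}\Wfda^4=3q^3$.
\end{proposition}

\begin{proposition}\label{prop:div}
For every $a\in\Fu$, the sum $\Wfda$ is an integer multiple of $\sqrt{3q}=3^{(n+1)/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Wfda=m_a\sqrt{3q}$ with $m_a\in\Z$.
The first, second, and fourth moments become
\[
\sum_{a\in\Fu}m_a=\frac{\sqrt{3q}}{3},\qquad \sum_{a\in\Fu}m_a^2=\sum_{a\in\Fu}m_a^4=\frac q3.
\]
Every integer $m$ has $m^4\geq m^2$, with equality only for $m\in\{0,\pm1\}$, so every $m_a$ lies in this set.
The frequencies of $+1$ and $-1$ then have sum $q/3$ and difference $\sqrt{3q}/3$.
This gives the three stated frequencies, which are all positive since $q>3$.
\end{proof}

\section{Fourth Power Moment}\label{sec:moment}

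Write $\bar x=x^{3^r}$, so that $x\mapsto\bar x$ is an automorphism of $F$ and $x^d=x^2\bar x$.
Put
\[
f(x,y,z)=\bar xyz+x\bar yz+xy\bar z.
\]
The trace of $f$ is the trilinear form studied in \cite[Section 3]{KL}.
A symmetric change of variables lets us work with $f$ itself, whose zeros are easy to count.

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Since $2$ is invertible in $F$, the solutions of $t_1+t_2+t_3+t_4=0$ are parameterized bijectively by
\[
(t_1,t_2,t_3,t_4)=(x+y+z,\ x-y-z,\ -x+y-z,\ -x-y+z)
\]
with $x,y,z\in F$.
Expand $t_i^d=t_it_i\bar t_i$ by choosing one letter from each factor.
A product of three different letters has sign $+$ for every $i$.
Any other product carries the sign of a single letter, and so cancels in the sum over $i$.
Hence $\sum_i t_i^d=8f(x,y,z)=-f(x,y,z)$, and \eqref{eq:moments} gives
\begin{equation}\label{eq:fourth}
\sum_{a\in\Fu}\Wfda^4=q\sum_{x,y,z\in F}\psi(-f(x,y,z)).
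\end{equation}

The function $f$ vanishes at the $q^3-(q-1)^3$ points with $xyz=0$.
Its other zeros are the solutions in $(\Fu)^3$ of $x^e+y^e+z^e=0$, where $e=3^r-1$.
Now $\gcd(e,q-1)=3^{\gcd(r,n)}-1=2$, so $x\mapsto x^e$ maps $\Fu$ two-to-one onto the nonzero squares.
We may therefore count the solutions in $(\Fu)^3$ of $x^2+y^2=-z^2$ instead.
As $n$ is odd, $-1$ is a nonsquare in $F$, and $x^2+y^2$ is the norm form of the quadratic extension of $F$.
So each $z\neq0$ gives $q+1$ pairs $(x,y)$, and none of them has $xy=0$.
In all, $f$ has
\[
q^3-(q-1)^3+(q-1)(q+1)=4q^2-3q
\]
zeros.

Since $f(\lambda x,\lambda y,\lambda z)=\lambda^df(x,y,z)$ and $\lambda\mapsto\lambda^d$ permutes $\Fu$, the function $f$ takes all nonzero values equally often, namely $(q^3-4q^2+3q)/(q-1)=q^2-3q$ times each.
The sum of $\psi$ over $\Fu$ is $-1$, so \eqref{eq:fourth} equals $q\bigl((4q^2-3q)-(q^2-3q)\bigr)=3q^3$.
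\end{proof}

\section{Divisibility: General Remarks}\label{sec:general}

The sum $\Wfda$ lies in $\Z[e^{2\pi i/3}]$, and the substitution $x\mapsto -x$ shows that it is real.
It is thus a rational integer, and it remains to bound its $3$-adic valuation.
We recall the standard reduction to digit sums (compare \cite[Section 4]{KL}).

For $x\in\Zq$, the {\it digits} of $x$ are the $n$ ternary digits of its least nonnegative representative, with leading zeros included, and $w(x)$ denotes their sum.
For a character $\chi$ of $\Fu$, let $\tau(\chi)=\sum_{t\in\Fu}\psi(t)\chi(t)$ be its Gauss sum.
Fix an extension $v$ of the $3$-adic valuation to $\Q(e^{2\pi i/3},e^{2\pi i/(q-1)})$, with $v(3)=1$.
We use the following classical result \cite[Chapter 1, Theorem 2.1]{Lang}.

\begin{theorem}[Stickelberger]
The character group of $\Fu$ has a generator $\omega$ such that $v(\tau(\omega^{-x}))=w(x)/2$ for every nonzero $x\in\Zq$.
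\end{theorem}

For $t\neq 0$, Fourier inversion on $\Fu$ gives $(q-1)\psi(t^d)=\sum_\chi\tau(\chi)\chi^{-d}(t)$.
Multiply by $\psi(-at)$, where $a\neq0$, and sum over $t\in\Fu$.
The trivial character has Gauss sum $-1$, so we obtain
\[
(q-1)\Wfda=q+\sum_{\chi\neq1}\tau(\chi)\,\tau(\chi^{-d})\,\chi^d(-a).
\]
Here $v(q-1)=0$ and $v(q)=n$, while the term with $\chi=\omega^{-x}$ has valuation $(w(x)+w(-dx))/2$.
Proposition \ref{prop:div} therefore follows once we show that
\begin{equation}\label{eq:weight}
w(x)+w(-dx)\geq n+1\qquad\text{for all nonzero $x\in\Zq$.}
\end{equation}

The next lemma records what we need about the addition $2x+3^rx+(-dx)=0$.
Its $C_j$ are the carries of \cite[Section 6]{KL} increased by one.
We define them by a formula that makes their positivity evident.

\begin{lemma}\label{lem:carry}
For each nonzero $x\in\Zq$, there are integer sequences $(X_j)_{j\in\Z}$ and $(C_j)_{j\in\Z}$ of period $n$ such that
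\begin{equation}\label{eq:carry}
0\leq X_j\leq 2,\qquad C_j\geq1,\qquad 3C_j\geq 2X_j+X_{j-1}+C_{j-4}
\end{equation}
for all $j$, and $w(x)+w(-dx)=2\sum_{j\in\Zn}(C_j-X_j)$.
\end{lemma}

\begin{proof}
For $y\in\Zq$, let $\fr y$ be its least nonnegative representative divided by $q-1$.
Multiplication by $3$ rotates the digits of $y$, and the leading digit of $y$ is $3\fr y-\fr{3y}$.
Put $z=-dx$, $\xi_j=\fr{3^{-rj}x}$, and $\zeta_j=\fr{3^{-rj}z}$, and define
\[
X_j=3\xi_j-\xi_{j-4},\qquad Z_j=3\zeta_j-\zeta_{j-4},\qquad C_j=2\xi_j+\xi_{j-1}+\zeta_j.
\]
Because $3^{4r}=3$ in $\Zq$, the numbers $X_j$ and $Z_j$ are the leading digits of $3^{-rj}x$ and $3^{-rj}z$.
Because $\gcd(r,n)=1$, in one period they run through the digits of $x$ and of $z$.
The number $C_j$ is an integer since $2x+3^rx+z=0$, and it is positive since $x\neq 0$.
The definitions give
\[
3C_j-C_{j-4}=2X_j+X_{j-1}+Z_j,
\]
which proves \eqref{eq:carry}.
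Summing this identity over a period gives $2\sum_jC_j=3w(x)+w(z)$, and subtracting $2\sum_j X_j=2w(x)$ finishes the proof.
\end{proof}

\section{Direct Proof of Divisibility}\label{sec:direct}

By Lemma \ref{lem:carry}, inequality \eqref{eq:weight} is a consequence of the following statement.

\begin{lemma}\label{lem:key}
Let $n$ be odd, and let $(X_j)$ and $(C_j)$ be integer sequences of period $n$ that satisfy \eqref{eq:carry}.
Then $2\sum_{j\in\Zn}(C_j-X_j)\geq n+1$.
\end{lemma}

\begin{proof}
Put $D_j=C_j-X_j$ and $P_j=D_{j-1}+D_j$.
We shall show that the $P_j$ are nonnegative and that, reading in steps of two, the first term other than $1$ after any $0$ is at least $2$.

\begin{step}[Pairing]\label{step:pair}
The last inequality in \eqref{eq:carry} reads
\begin{equation}\label{eq:one}
X_j+3D_j\geq X_{j-1}+C_{j-4}.
\end{equation}
Since $X_j\leq 2$ and the right side is positive, the integer $D_j$ is nonnegative.
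Thus $C_j\geq X_j$ and $P_j\geq0$.
Adding \eqref{eq:one} at $j-1$ and at $j$ gives
\begin{equation}\label{eq:two}
X_j+3P_j\geq X_{j-2}+C_{j-5}+C_{j-4}.
\end{equation}
Call the index $j$ {\it heavy} if $X_j=2$, or if $X_j=1$ and $X_{j-1}=2$.
If $P_j=0$, then \eqref{eq:two} forces $X_j=2$, so $j$ is heavy.
\end{step}

\begin{step}[Propagation]\label{step:prop}
{\it If $j$ is heavy, then $P_{j+2}\geq1$ and $P_{j+4}\geq1$. If moreover $P_{j+2}=P_{j+4}=1$, then $j+4$ is heavy.}

To prove this, shift indices so that $j=0$.
Heaviness gives $2X_0+X_{-1}\geq4$, so $C_0\geq2$ by \eqref{eq:carry}.
It also gives $X_0\geq 1$ and, since $C_{-1}\geq\max(1,X_{-1})$, it gives $X_0+C_{-1}\geq3$.
By \eqref{eq:two},
\begin{align}
X_2+3P_2&\geq X_0+2,\label{eq:a}\\
X_4+3P_4&\geq X_2+C_{-1}+C_0.\label{eq:b}
\end{align}
Both right sides are at least $3$, so $P_2\geq 1$ and $P_4\geq1$.

Suppose now that $P_2=P_4=1$.
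Then \eqref{eq:a} yields
\[
X_2+C_{-1}\geq X_0+C_{-1}-1\geq2,
\]
and so \eqref{eq:b} yields $X_4\geq1$.
As $D_3+D_4=1$, one of $D_3$ and $D_4$ is zero.
If $D_3=0$, then \eqref{eq:one} gives $X_3\geq X_2+C_{-1}\geq2$.
If $D_4=0$, then \eqref{eq:one} gives $X_4\geq C_0\geq2$.
In either case the index $4$ is heavy.
\end{step}

\begin{step}[Averaging]
Suppose that $P_j=0$, and let $k$ be the least positive integer with $P_{j+2k}\neq1$; it exists by periodicity.
The index $j$ is heavy by Step \ref{step:pair}.
By Step \ref{step:prop} and induction, all of the indices $j,j+4,j+8,\ldots$ that are less than $j+2k$ are heavy.
The last of these is $j+2k-2$ or $j+2k-4$, so Step \ref{step:prop} also shows that $P_{j+2k}\geq 1$.
Hence $P_{j+2k}\geq2$.

Consequently, if we delete the $1$s from the cyclic list $P_0,P_2,\ldots,P_{2n-2}$, then each $0$ is immediately followed by a term that is at least $2$.
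The original list therefore has average at least $1$.
Since $n$ is odd, its indices represent each class modulo $n$ once, and so
\[
2\sum_{j\in\Zn}D_j=\sum_{j\in\Zn}P_j\geq n.
\]
The left side is even and $n$ is odd, so the left side is at least $n+1$.\qedhere
\end{step}
\end{proof}

This establishes \eqref{eq:weight}, and with it Proposition \ref{prop:div} and Theorem \ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{DHKM}
H.~Dobbertin, T.~Helleseth, P.~V. Kumar, and H.~Martinsen,
\emph{Ternary $m$-sequences with three-valued cross-correlation function: new decimations of Welch and Niho type},
IEEE Trans. Inform. Theory \textbf{47} (2001), 1473--1481.

\bibitem{Helleseth}
T.~Helleseth,
\emph{Some results about the cross-correlation function between two maximal linear sequences},
Discrete Math. \textbf{16} (1976), 209--232.

\bibitem{HL}
T.~Helleseth and C.~Li,
\emph{An updated review on crosscorrelation of m-sequences},
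arXiv:2407.16072 (2024).

\bibitem{HX}
H.~D.~L. Hollmann and Q.~Xiang,
\emph{A proof of the Welch and Niho conjectures on cross-correlations of binary $m$-sequences},
Finite Fields Appl. \textbf{7} (2001), 253--286.

\bibitem{Katz}
D.~J. Katz,
\emph{Weil sums of binomials: properties, applications, and open problems},
arXiv:1805.10452 (2018).

\bibitem{KL}
D.~J. Katz and P.~Langevin,
\emph{Proof of a conjectured three-valued family of Weil sums of binomials},
Acta Arith. \textbf{169} (2015), 181--199; arXiv:1409.2459.

\bibitem{Lang}
S.~Lang,
\emph{Cyclotomic Fields I and II},
Graduate Texts in Mathematics, vol.~121, Springer, New York, 1990.

\end{thebibliography}

\end{document}
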